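# The price of finite-sample false discovery rate control in linear regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** How much power must a variable selection rule lose in order to control the false discovery rate (FDR) in finite samples, for every coefficient vector? We answer this asymptotically for arbitrarily correlated designs with bounded variance inflation.

For independent coefficients, a single rule that knows neither the prior nor the noise level has finite-sample FDR control and attains the power of the Bayes oracle, up to a vanishing change in the noise level. The only exception is when the design has a pervasive factor and the prior has a nonzero atom, and then no such rule need exist. The same optimality holds for Gaussian model-X designs, including $p>n$, with FDR control under every response model.

For rare and weak signals, we determine the optimal Hamming exponent among FDR-controlling rules. It is the maximum of the unconstrained exponent and one explicit geometric term.

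## 1. Introduction and results

Let $y=X\beta+\sigma e$, with $X\in\mathbb R^{n\times p}$ and $e\sim N(0,I_n)$. Put $S=\{j:\beta_j\ne0\}$ and $\mathrm{FDP}(A)=|A\setminus S|/\max(|A|,1)$. Fix $q\in(0,1)$. A *rule* is a possibly randomized map from the data to subsets of $\{1,\dots,p\}$. For fixed $X$, a rule $R$ is **valid** if
$$\mathbb E_{\beta,\sigma}\,\mathrm{FDP}(R)\le q\qquad\text{for all }\beta\in\mathbb R^p,\ \sigma>0 .$$

### 1.1 Previous results

Knockoffs [3, 5] and conditional calibration [8, 21] control the FDR in finite samples. The best available results on power are as follows.

- Ke, Liu and Ma [17] compute phase diagrams of knockoff filters under rare and weak signals. They obtain the optimal diagram for orthogonal designs, and match the Lasso path with an oracle threshold for $2\times2$ block designs. They ask whether selection methods with optimal phase diagrams on correlated designs, in particular covariance-assisted screening [16], can be made to control the FDR with optimal power.
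- Ahn, Lin and Mei [2] ask whether finite-sample FDR control is compatible with Bayes-optimal power in the linear model. For isotropic Gaussian covariates they give FDR-controlling rules whose optimality is conjectured from a replica calculation.
- Optimality is known within restricted classes: knockoff statistics for a specified prior [25], mirror statistics with asymptotic FDR control [11], and functions of the Lasso estimate for i.i.d. Gaussian designs [12].
- Li and Fithian [20] show that all fixed-X knockoff filters can be asymptotically powerless, for example when many treatments are compared with one control.

To my knowledge, no rule with finite-sample FDR control has been proved optimal among all such rules for a general class of correlated designs.

### 1.2 Bayes-optimal power

Write $G=X^\top X$ and $\omega_j=(G^{-1})_{jj}$, and let $X_j$ be the $j$th column. Limits are taken as $p\to\infty$. Our fixed-design rules are valid whenever $X$ has full column rank and $n>p$. For power we assume
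$$\|X_j\|\le1,\qquad \omega_j\le C_0,\qquad n-p\ge(\log p)^5. \tag{D}$$
No sparsity, block structure or bounded condition number is required. Under (D) we have $\omega_j\ge1$ and $\|G^{-1}\|\le C_0p$. The designs have **no pervasive factor** if $\|G^{-1}\|=o(p)$.

A *prior* is a fixed law $\Pi$ on $\mathbb R$ with finite second moment and $\Pi(\{0\})<1$. When the $\beta_j$ are i.i.d. from $\Pi$, put
$$\mathrm{Pow}(R;\sigma)=\frac{\mathbb E|R\cap S|}{\mathbb E|S|},\qquad \mathrm{Pow}^*(\sigma)=\sup\{\mathrm{Pow}(\delta;\sigma):\ \mathbb E\,\mathrm{FDP}(\delta)\le q\}.$$
These expectations include the prior. The oracle $\delta$ knows $\Pi$ and $\sigma$, and needs to control the FDR only on average over $\Pi$. Thus $\mathrm{Pow}^*$ bounds the power of every valid rule.

**Theorem 1.** *For every sequence of designs satisfying (D) there are valid rules $R$, depending only on the designs and $q$, with the following property. Let $\Pi$ be a prior, and suppose that*

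*(a) the designs have no pervasive factor, or*

*(b) $\Pi$ has no atom outside $0$.*

*Then for all $\sigma'>\sigma>0$,*
$$\mathrm{Pow}(R;\sigma)\ge \mathrm{Pow}^*(\sigma')-o(1).$$
*Consequently, for all $0<\sigma_1<\sigma_2$,*
$$\int_{\sigma_1}^{\sigma_2}\big|\mathrm{Pow}^*(\sigma)-\mathrm{Pow}(R;\sigma)\big|\,d\sigma\to0 .$$
*If $\mathrm{Pow}^*$ converges pointwise, the integrand tends to zero at every continuity point of the limit.*

In the model-X setting, the pairs $(x_i,y_i)$ are i.i.d. and only the law of $x_i$ is known. Variable $j$ is null if $y_i$ is independent of $x_{ij}$ given the other covariates.

**Theorem 2.** *Let $x_i\sim N(0,\Sigma/p)$. Assume that $n/p$ and the eigenvalues of $\Sigma$ lie in $[1/C_0,C_0]$. There is a rule $R$, depending only on $\Sigma$ and $q$, whose FDR is at most $q$ for every conditional law of $y_i$ given $x_i$. In the linear model, for every prior and every $\sigma>0$,*
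$$\mathrm{Pow}(R;\sigma)\ge\mathrm{Pow}^*_{n-m}(\sigma)-o(1).$$
*Here $m=o(n)$, and $\mathrm{Pow}^*_{n-m}$ is the oracle power with $n-m$ observations.*

This answers the question of [2], without knowledge of the prior, at every aspect ratio where the limiting oracle power is continuous. Oracle power is monotone in $n$, so any such limit has at most countably many discontinuities.

### 1.3 The exact price under rare and weak signals

Fix $\vartheta\in(0,1)$ and $r>0$. Let $\sigma=1$ and $\tau=\sqrt{2r\log p}$. Include each $j$ in $S$ independently with probability $p^{-\vartheta}$. Set $\beta_j=\mu_j1\{j\in S\}$, where $\mu$ is deterministic and $|\mu_j|\ge\tau$. The model of [17] is $\mu=\tau\mathbf 1$.

Let $\mathrm{Ham}(R,\mu)=\mathbb E|R\triangle S|$ and $H(r)=\inf_R\sup_\mu\mathrm{Ham}(R,\mu)$. Let $H_q(r)$ be the same infimum restricted to valid rules. For $t\in(0,1]$ define
$$\kappa_t=\min\{\|Xv\|:\ |v_j|\ge1\text{ for at least }tp\text{ indices }j\}.$$

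**Theorem 3.** *Assume (D). Fix $0<q_-<q<q_+\le1$ and $M<\infty$.*

*(i) There are constants $c,c'>0$ such that, for large $p$,*
$$H_q(r)\ge c\,p^{1-\vartheta}\,\Phi(-\tau\kappa_{q_+}-c').$$

*(ii) Every rule $\delta$ can be converted into a valid rule $R$, without using $\vartheta$ or $r$, so that uniformly in $\mu$,*
$$\mathrm{Ham}(R,\mu)\le p^{o(1)}\Big[\mathrm{Ham}(\delta,c_p\mu)+p^{1-\vartheta-r\min(\kappa_{q_-},M)^2}\Big],$$
*where $c_p\to1$ is deterministic.*

*(iii) Suppose that $\log_pH(\cdot)\to f(\cdot)$ and $\kappa_t\to\kappa(t)\in[0,\infty]$ pointwise. If $f$ is continuous at $r$ and $\kappa$ is continuous at $q$, then*
$$\log_pH_q(r)\ \longrightarrow\ \max\{f(r),\ 1-\vartheta-r\kappa(q)^2\}.$$

By monotonicity, the limits in (iii) always exist along subsequences and have at most countably many discontinuities.

Since $\kappa_t^2\ge tp/\|G^{-1}\|$, the second term vanishes when there is no pervasive factor. On such designs every method, including those of [13, 15, 16], can be made valid with the same Hamming exponent, wherever that exponent is continuous in $r$. This answers the question of [17] under (D).

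With a pervasive factor, the price can be real.

**Proposition 4.** *Let $G^{-1}=I+\gamma\mathbf 1\mathbf 1^\top$ with fixed $\gamma>0$, as in comparisons with one control. Let $n-p\ge(\log p)^5$.*

*(i) If $\Pi$ is supported on $\{0,\tau_0\}$ with $\tau_0>0$, every valid rule has power at most $2q+\tau_0/(2\sigma\sqrt\gamma)$. However, $\liminf\mathrm{Pow}^*(\sigma)$ is arbitrarily close to $1$ when $\tau_0/\sigma$ is large, whatever $\gamma$ is. So Theorem 1 is false if both (a) and (b) are dropped.*

*(ii) For $\mu=\tau\mathbf 1$ and $r>\vartheta$, the optimal Hamming exponent among valid rules is*
$$\max\Big\{1-\frac{(\vartheta+r)^2}{4r},\ 1-\vartheta-\frac r\gamma\Big\}.$$
*The first term is the unconstrained optimum. The exact-recovery boundary is therefore $r=\max\{(1+\sqrt{1-\vartheta})^2,\ \gamma(1-\vartheta)\}$. FDR control changes the phase diagram if and only if $\gamma>4$.*

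We also settle the comparison made in [17] between an FDR method and its *prototype*, the same ranking cut at an oracle threshold.

**Proposition 5.** *Take any algorithm that ranks the variables from $(G,X^\top y)$. One can run it on a copy of the data with noise level $\sigma(1+o_P(1))$, and cut the ranking to obtain a valid rule $R$ with the following property. Assume (D), and let $\min_{j\in S}|\beta_j|/\sigma$ be bounded away from zero. For each $\eta>0$, with probability tending to one, $R$ contains every initial segment $A$ with $\mathrm{FDP}(A)\le q-\eta$ and $|A|\ge\|G^{-1}\|(\log p)^2$.*

### 1.4 Method and limitations

Our rules never test an individual variable. They reserve a vanishing part of the information and build a list of candidate sets from the rest. The reserved part then gives an upper confidence bound, or *certificate*, for the FDP of each candidate. The two main steps are:

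- a universal list of size $e^{o(p)}$ that reproduces any performance an oracle achieves with non-negligible probability;
- a certificate that is valid and sharp over a list of this size, under arbitrary correlation.

We use several known ideas: Gaussian data fission [18, 26], Fourier estimation of null proportions [14], simultaneous FDP bounds [10], principal factors [7], maximization over a nuisance confidence set [4], and confidence balls [19]. Lemma 6 is in the spirit of the blowing-up lemma [1] and reverse hypercontractivity [22].

Theorems 1 and 2 are information-theoretic. The list is not efficiently computable, and the proved convergence is very slow. We do not prove the conjecture of [2] for the particular rules proposed there. The conversions in Theorem 3(ii) and Proposition 5 run the given algorithm only once.

**Conventions.** Throughout, $\ell\ge1$ satisfies $\ell\to\infty$ and $\ell=O((\log\log p)^{1/5})$. Put
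$$\varepsilon=1/\ell,\qquad \alpha=q/(10\ell).$$
Then $e^{O(\ell^4)}=(\log p)^{o(1)}$. If $p$ is too small for a tuning parameter to be defined, the rule outputs $\emptyset$. We use the standard Efron–Stein, Hoeffding, Chernoff and Gaussian concentration inequalities [6].

## 2. A universal list

Say that $A$ *meets* $(t,f)$ if $|A\cap S|\ge t$ and $|A\setminus S|\le f$. Say that $A$ *nearly meets* $(t,f)$ if it meets $(t-p^{0.8},f+p^{0.8})$. Targets $(t,f)$ are integer pairs in $[0,2p]^2$.

In this section $y=X\beta+\sigma e$, with $\beta_j$ i.i.d. from $\Pi$. The matrix $X$ is independent of $(\beta,e)$ and has $n=O(p)$ independent rows with known, possibly degenerate, laws. We assume $\max_j\mathbb E\|X_j\|^2=O(1)$.

**Lemma 6.** *There is a randomized list $\mathcal L(X,y)$ of at most $N=\exp(O(p^{0.8}\log p))$ sets, constructed without $\Pi$ or $\sigma$, with the following property. Fix $\Pi$ and $c>0$. If some rule meets $(t,f)$ with probability at least $c$, then with probability $1-o(1)$ some member of $\mathcal L$ nearly meets $(t,f)$. This holds uniformly over targets and over $\sigma$ in compact subsets of $(0,\infty)$.*

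**Proof.** *Construction.* Let $\Gamma$ consist of $0$ and the points of $p^{-0.6}(\mathbb Z+\frac12)$ in $[-p,p]$. For large $p$, $|\Gamma|\le p^2$. A multiset of $p$ elements of $\Gamma$ is *admissible* if it has at most $3p^{0.8}$ distinct values. There are $\exp(O(p^{0.8}\log p))$ admissible multisets.

Take an admissible multiset, a noise level in $\{1/p,2/p,\dots,p\}$, and a target. Consider the model with that noise level in which $\beta$ is a uniformly random arrangement of the multiset. Among algorithms that output $\lceil e^{p^{0.8}}\rceil$ sets, choose one that maximizes, to within $1/p$, the probability that some output nearly meets the target. Let $\mathcal L$ be the union of the outputs of all these algorithms.

*Step 1: discretization.* Round each nonzero $\beta_j$, independently and without bias, to a neighbouring point $\bar\beta_j$ of $p^{-0.6}(\mathbb Z+\frac12)$. Leave the zeros unchanged. This preserves $S$, and
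$$\mathbb E\|X(\beta-\bar\beta)\|^2=O(p^{-0.2}).$$
Let $\bar\sigma=\lceil p\sigma\rceil/p$ and $\bar y=X\bar\beta+\bar\sigma e$. Given $(\beta,\bar\beta,X)$, the Kullback–Leibler divergence between the laws of $y$ and $\bar y$ is
$$\frac{\|X(\beta-\bar\beta)\|^2}{2\bar\sigma^2}+O(n/p^2).$$
By Pinsker's inequality, $(\bar\beta,X,y)$ and $(\bar\beta,X,\bar y)$ are at total variation distance $o(1)$. We may therefore work with the latter. The given rule $\delta$ then meets $(t,f)$ with probability at least $c/2$.

The expected number of $j$ with $|\bar\beta_j|>p^{0.2}$ is $O(p^{0.6})$. The interval $[-p^{0.2},p^{0.2}]$ contains at most $2p^{0.8}+2$ points of $\Gamma$. Also $\mathbb P(\|\bar\beta\|_\infty>p)\to0$. Hence the multiset of $\bar\beta$ is admissible with probability $1-o(1)$.

*Step 2: a small resampling reaches the success event.* Let $Z$ collect the $d=p+n$ independent variables $\bar\beta_j$ and $(x_i,e_i)$, where $x_i$ is row $i$. Define
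$$g(Z)=\mathbb P(\delta\text{ meets }(t,f)\mid Z)\,1\{\|\bar y\|_\infty\le p^2\}.$$
Since $\mathbb E\|\bar y\|^2=O(p^2)$, we have $\mathbb Eg\ge c/3$ for large $p$.

Obtain $Z'$ by resampling each coordinate of $Z$ independently with probability $\rho=p^{-1/4}$. With $E_i$ denoting integration over coordinate $i$, set
$$\Psi(Z)=\mathbb E[g(Z')\mid Z]=\prod_{i=1}^d\big((1-\rho)\mathrm{Id}+\rho E_i\big)g(Z).$$
Then $\rho^d\,\mathbb Eg\le\Psi\le1$ and $\Psi\ge\rho E_i\Psi$. The ratio $Y_i=\Psi/E_i\Psi$ satisfies $Y_i\ge\rho$ and $E_iY_i=1$. Since $(\log Y_i)^2\le(\log\rho)^2+Y_i$, the Efron–Stein inequality gives
$$\mathrm{Var}(\log\Psi)\le\sum_i\mathbb E(\log Y_i)^2=O(p\log^2p).$$
From $\mathbb E\Psi\ge c/3$ we get $\mathbb P(\Psi\ge c/6)\ge c/6$. Chebyshev's inequality first gives $\mathbb E\log\Psi\ge-O(\sqrt p\log p)$. A second application gives
$$\mathbb P(\Psi\ge e^{-p^{0.6}})\to1.$$

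More than $2\rho d$ coordinates are resampled with probability at most $e^{-\rho d/3}$. Thus, for all $Z$ outside a set of probability $o(1)$, we have $\bar\beta\in\Gamma^p$ and
$$\mathbb E\big[g(Z')\,1\{\text{at most }2\rho d\text{ resampled}\}\mid Z\big]\ge\tfrac12e^{-p^{0.6}}. \tag{1}$$

*Step 3: simulating the resampling from the data.* An analyst who knows $\Pi$ and $\bar\sigma$ can perform the following trial.

1. Choose a set $J$ of coefficients and a set $I$ of rows, including each independently with probability $\rho$.
2. Draw fresh coefficients $\beta'_J$ from the discretized prior, and draw fresh rows $x'_I$.
3. Guess $\bar\beta_J$ by a uniform element $\gamma_J$ of $\Gamma^J$.
4. For $i\notin I$, set $y_i'=\bar y_i+\sum_{j\in J}x_{ij}(\beta_j'-\gamma_j)$. For $i\in I$, draw $y_i'$ uniformly from $[-p^2,p^2]$.
5. Apply $\delta$ to the modified data.

The guess is correct with probability at least $p^{-2|J|}$. In that case the responses outside $I$ are exactly those of $Z'$.

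Within $I$, each response of $Z'$ has conditional density at most $1/\bar\sigma$. On $[-p^2,p^2]$, the uniform density is therefore at least $p^{-3}$ times this density for large $p$. Moreover, $g$ vanishes unless all responses lie in that interval.

By (1), the output of a trial meets $(t,f)$ for the resampled support with probability at least
$$\tfrac12p^{-6\rho d}e^{-p^{0.6}}=\exp(-O(p^{3/4}\log p)),$$
counting only trials in which at most $2\rho d\le p^{0.8}$ coordinates change. Such an output nearly meets $(t,f)$ for $S$. So among $\lceil e^{p^{0.8}}\rceil$ independent trials, one succeeds with probability $1-o(1)$.

*Step 4: removing the prior.* Given its multiset, $\bar\beta$ is uniformly arranged. For each admissible multiset, the algorithm chosen in the construction does at least as well as the algorithm of Step 3, up to $1/p$. Averaging over the multiset proves the lemma. ∎

## 3. From certificates to power

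Suppose we have a list $\mathcal L$ and statistics $U(A)\in[0,1]$ for $A\in\mathcal L$, with $U(\emptyset)=0$. Choose weights $\rho_A\ge0$ to
$$\text{maximize }\sum_A\rho_A|A|(1-U(A))\quad\text{subject to}\quad\sum_A\rho_A\le1,\quad\sum_A\rho_AU(A)\le q-5\alpha. \tag{2}$$
Output $R=A$ with probability $\rho_A$, and $R=\emptyset$ otherwise. Let $\mathcal V$ be the event that $U(A)\ge\mathrm{FDP}(A)$ for all $A\in\mathcal L$.

**Lemma 7.** *If $\mathbb P(\mathcal V)\ge1-5\alpha$, then $\mathbb E\,\mathrm{FDP}(R)\le q$. Suppose in addition that, under a prior,*
$$\max_{A\in\mathcal L,\ |A|\ge\eta p}\big(U(A)-\mathrm{FDP}(A)\big)_+=o_P(1)\quad\text{for every }\eta>0. \tag{3}$$
*Let $\delta$ be a rule with $\mathbb E\,\mathrm{FDP}(\delta)\le q$, such that $\mathcal L$ satisfies the conclusion of Lemma 6 for the targets met by $\delta$. Then $\mathbb E|R\cap S|\ge\mathbb E|\delta\cap S|-o(p)$.*

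**Proof.** The FDR is at most $\mathbb P(\mathcal V^c)+q-5\alpha\le q$.

For power, fix $\eta\in(0,1)$ and let $d=\lceil\eta^2p\rceil$. Round $|\delta\cap S|$ down, and $|\delta\setminus S|$ up, to multiples $t$ and $f$ of $d$. Let $P(t,f)$ be the law of the rounded pair, which takes at most $9\eta^{-4}$ values. Keep the pairs with $t\ge\eta p$ and $P(t,f)\ge\eta^5$.

When a kept pair occurs, $\mathrm{FDP}(\delta)\ge(f-d)/(t+f)$. Hence, for large $p$,
$$\sum_{\rm kept}P(t,f)\frac f{t+f}\le q+2\eta,\qquad \sum_{\rm kept}P(t,f)\,t\ge\mathbb E|\delta\cap S|-12\eta p.$$

With probability $1-o(1)$, every kept pair is nearly met by some $A_{t,f}\in\mathcal L$. By (3),
$$U(A_{t,f})\le\frac f{t+f}+o_P(1),\qquad |A_{t,f}|\,(1-U(A_{t,f}))\ge t-o_P(p).$$
Give $A_{t,f}$ weight $P(t,f)\,q/(q+3\eta)$. These weights are feasible for (2) with probability $1-o(1)$. Their objective value is at least $\mathbb E|\delta\cap S|-O(\eta p)-o_P(p)$.

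On $\mathcal V$, the optimal value of (2) is at most $\sum_A\rho_A|A\cap S|$. Take expectations and let $\eta\downarrow0$. ∎

All our certificates use the following kernel. For $T>0$ and $v\ge0$, define
$$h_v(x)=\int_{-T}^T\cos(tx)\,e^{vt^2/2}\,\frac{1-|t|/T}{T}\,dt,\qquad K(x)=h_0(x)=\Big(\frac{\sin(Tx/2)}{Tx/2}\Big)^2 .$$
Then
$$\mathbb E\,h_v(x+N(0,v))=K(x),\qquad 1\{x=0\}\le K(x)\le\min\{1,4/(Tx)^2\}. \tag{4}$$
Also $|h_v'|\le Te^{vT^2/2}$ and $|\partial_vh_v|\le T^2e^{vT^2/2}$. We always take $T\le\ell$.

## 4. A certificate for fixed designs

Let $\hat\beta$ be the least-squares estimator and $\hat\sigma^2$ the usual residual variance. Put
$$z_j=\frac{\hat\beta_j}{\hat\sigma\sqrt{\omega_j}},\qquad b_j=\frac{\beta_j}{\hat\sigma\sqrt{\omega_j}},\qquad a_*=\frac{\sigma^2}{\hat\sigma^2}.$$
Let $C$ be the correlation matrix of $\hat\beta$ given $\beta$, with eigenvalues $\lambda_1\ge\dots\ge\lambda_p$. For an integer $0\le k<p$, write $C=LL^\top+D$. Here $L\in\mathbb R^{p\times k}$, and $LL^\top$ is the part of the spectral decomposition belonging to the top $k$ eigenvalues. Then
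$$z=b+Lu_*+\sqrt{a_*}\,\xi,\qquad u_*=\sqrt{a_*}\,w,$$
where $w\sim N(0,I_k)$, $\xi\sim N(0,D)$ and $\hat\sigma$ are independent.

Draw independent $w'\sim N(0,I_k)$ and $\zeta\sim N(0,D)$. The *selection data* are
$$\tilde\beta_j=\hat\sigma\sqrt{\omega_j}\,(z+\varepsilon Lw'+\varepsilon\zeta)_j .$$
Given $\beta$ and $\hat\sigma$,
$$\tilde\beta\sim N\big(\beta,(\sigma^2+\varepsilon^2\hat\sigma^2)G^{-1}\big). \tag{5}$$
Let $\mathcal L$ be any list of at most $N$ sets computed from $(\tilde\beta,\hat\sigma)$ and independent randomness.

The law of $a_*$ is that of $(n-p)/\chi^2_{n-p}$. Let $\mathcal I$ be its equal-tailed interval of probability $1-\alpha$. Put
$$\bar a=\max(2,\sup\mathcal I),\qquad\bar v=\bar a+\bar a^2/\varepsilon^2,\qquad B=e^{\bar vT^2/2}.$$
For nonempty $A$, $0<a\le\bar a$ and $u\in\mathbb R^k$, define
$$M_A(a,u)=\frac1{|A|}\sum_{j\in A}h_{(a+a^2/\varepsilon^2)D_{jj}}\big(z_j-a\zeta_j/\varepsilon-(Lu)_j\big),$$
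$$m_A(u)=\frac1{|A|}\sum_{j\in A}K\big(b_j+(L(u_*-u))_j\big),\qquad \Delta_A=TB\sqrt{\frac{\bar v\|D_{AA}\|}{|A|}}.$$
The quantity $M_A$ is observable, while $m_A$ is not.

Let $\mathcal W\subset\mathcal I\times\mathbb R^k$ be any data-dependent set that contains $(a_*,u_*)$ with probability at least $1-4\alpha$, for all $(\beta,\sigma)$. The certificate is
$$U(A)=\sup_{(a,u)\in\mathcal W}M_A(a,u)+\Delta_A\sqrt{2\log(N/\alpha)}, \tag{6}$$
clipped to $[0,1]$.

Call an event *overwhelming* if its complement has probability $O(p^{-c})$ for every $c$. Let $\mathcal F$ be the $\sigma$-field generated by $\beta,\hat\sigma,w,w',\tilde\beta$ and $\mathcal L$.

**Lemma 8.**

*(i) On $\{a_*\le\bar a\}$, for $\mathcal F$-measurable $A$ and $u$, and $x>0$,*
$$\mathbb P\big(\pm(M_A(a_*,u)-m_A(u))>x\mid\mathcal F\big)\le e^{-x^2/(2\Delta_A^2)}.$$

*(ii) For all $(\beta,\sigma)$, we have $\mathbb P(\mathcal V)\ge1-5\alpha$.*

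*(iii) Replacing $u$ by $u'$ changes $M_A(a,u)$ and $m_A(u)$ by at most*
$$TB\min\{\|u-u'\|,\ \|L(u-u')\|/\sqrt{|A|}\}.$$

*(iv) Under (D), $\bar a=2$ for large $p$. On an overwhelming event, $a_*=1+o(1)$, and $|M_A(a,u)-M_A(a_*,u)|=o(1)$ uniformly in $A$, $u$ and $a\in\mathcal I$.*

**Proof.** (i) Put $\psi=\sqrt{a_*}\,\xi-a_*\zeta/\varepsilon$. Then
$$z-a_*\zeta/\varepsilon-Lu=b+L(u_*-u)+\psi.$$
The selection data involve $(\xi,\zeta)$ only through $\sqrt{a_*}\,\xi+\varepsilon\zeta$. Given $\hat\sigma$, the covariance of this vector with $\psi$ is $a_*D-a_*D=0$. Therefore
$$\psi\mid\mathcal F\ \sim\ N\big(0,(a_*+a_*^2/\varepsilon^2)D\big).$$
By (4), $M_A(a_*,u)$ has conditional mean $m_A(u)$. It is $TB/\sqrt{|A|}$-Lipschitz in $\psi_A$. Gaussian concentration gives the bound.

(ii) By (4), $m_A(u_*)\ge\mathrm{FDP}(A)$. Apply (i) at $u=u_*$, take a union bound over the list, and add the probability that $(a_*,u_*)\notin\mathcal W$.

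(iii) Use $|h_v'|\le TB$, the Cauchy–Schwarz inequality, and the fact that the rows of $L$ have norm at most one.

(iv) For $0<x<1$ we have $\mathbb P(|\chi_\nu^2/\nu-1|>x)\le2e^{-\nu x^2/8}$. With $\nu\ge(\log p)^5$, this puts $\mathcal I$ within $O((\log p)^{-3/2})$ of $1$. It does the same for $a_*$ on an overwhelming event. The event $\|\zeta\|_\infty\le\log p$ is also overwhelming, and on it
$$|\partial_aM_A|\le B\big(T\ell\log p+T^2(1+4\ell^2)\big)\le(\log p)^{1+o(1)}.$$
The claim follows by the mean value theorem. ∎

**Proof of Proposition 5.** Take $k=0$, $T=\ell$ and $\mathcal W=\mathcal I$. Run the ranking algorithm on $(G,G\tilde\beta)$, and let $\mathcal L$ consist of the $p$ initial segments. Output the longest segment with $U(A)\le q-5\alpha$, or $\emptyset$ if there is none. Lemma 8(ii) gives validity.

We have $\|D_{AA}\|\le\lambda_1\le\|G^{-1}\|$. So $\Delta_A^2\log(p/\alpha)\to0$ uniformly over segments of the stated size. By (4) and Lemma 8(i) and (iv), all such segments satisfy
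$$U(A)\le\mathrm{FDP}(A)+\max_{j\in S}\frac4{(Tb_j)^2}+o_P(1)=\mathrm{FDP}(A)+o_P(1).\qquad∎$$

## 5. Proof of Theorem 1

**The rule.** Take $T=\ell$. If the designs have no pervasive factor, also require $\ell\le\sqrt{p/\lambda_1}$, so that $\lambda_1/\alpha=o(p)$.

Choose the integer $k\in[p^{0.85},p^{0.95}]$ that minimizes $k\lambda_{k+1}$. The eigenvalues sum to $p$, while the sum of $1/k$ over this range is of order $\log p$. Hence, for every design,
$$k\lambda_{k+1}=O(p/\log p). \tag{7}$$

Let $P$ be the orthogonal projection onto the range of $L$. Let $Q$ project onto the vectors in that range that are orthogonal to $(\omega_j^{-1/2})_{j\le p}$. Then $P-Q$ has rank at most one. Put $d(u)=\|Q(z-Lu)\|$. Let $\mathcal W$ consist of the pairs $(a,u)$ with $a\in\mathcal I$ and
$$\|Lu\|^2\le\bar ap/\alpha,\qquad\|(P-Q)Lu\|^2\le\bar a\lambda_1/\alpha, \tag{8}$$
$$d(u)^2\le\|Qz\|^2-a\,\mathrm{tr}(QC)+\sqrt{\big(4\bar a\lambda_1d(u)^2+2\bar a^2\lambda_1p\big)/\alpha}. \tag{9}$$

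Let $\mathcal L$ be the list of Lemma 6 for the design $G^{1/2}$ and response $G^{1/2}\tilde\beta$. Define $R$ by (6) and (2).

**Validity.** Condition on $\hat\sigma$, with $a_*\in\mathcal I$. By Markov's inequality, each constraint in (8) fails at $u_*$ with probability at most $\alpha$.

Since $Q\xi=0$, we have $Qz=Qb+QLu_*$ and $d(u_*)=\|Qb\|$. Thus
$$\mathbb E\|Qz\|^2=\|Qb\|^2+a_*\mathrm{tr}(QC),\qquad \mathrm{Var}\|Qz\|^2\le4a_*\lambda_1\|Qb\|^2+2a_*^2\lambda_1p. \tag{10}$$
By Chebyshev's inequality, (9) fails at $(a_*,u_*)$ with probability at most $\alpha$. So $\mathcal W$ has the required coverage, and Lemmas 8(ii) and 7 show that $R$ is valid.

**Uniform accuracy.** We now verify (3). Fix $\eta>0$, and consider list members with $|A|\ge\eta p$. By (7),
$$\Delta_A^2\le(\log p)^{-1+o(1)}/k.$$
The $k$-dimensional ball $\{Lu:\|Lu\|^2\le\bar ap/\alpha\}$ has a net of mesh $\sqrt p/(\ell TB)$ and size $\exp(O(k\ell^4))$. Also $\log N\le k$ for large $p$. The number of pairs consisting of a list member and a net point is therefore at most $\exp(k(\log p)^{o(1)})$.

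A union bound in Lemma 8(i), followed by (iii) and (iv), gives $M_A(a,u)=m_A(u)+o_P(1)$ uniformly over these $A$ and over $\mathcal W$. The last term in (6) also tends to zero uniformly. Since $K\le1$,
$$U(A)\le\mathrm{FDP}(A)+\eta^{-1}\sup_{(a,u)\in\mathcal W}F(L(u_*-u))+o_P(1),$$
where
$$F(v)=\frac1p\sum_{j\in S}K(b_j+v_j).$$
It remains to show that this supremum is $o_P(1)$. We may assume $(a_*,u_*)\in\mathcal W$ and $\hat\sigma\in[\sigma/2,2\sigma]$. Note that $\hat\sigma$ is independent of $\beta$.

*Case (a).* Given $\hat\sigma$, the prior mean of $b$ is proportional to $(\omega_j^{-1/2})_j$, which $Q$ annihilates. Hence
$$\mathbb E[\|Qb\|^2\mid\hat\sigma]\le k\,\mathrm{Var}(\Pi)/\hat\sigma^2=o(p).$$
By (10), $\|Qz\|^2-a\,\mathrm{tr}(QC)=o_P(p)$ uniformly in $a\in\mathcal I$. Constraint (9) then reads $d(u)^2\le o_P(p)+o(\sqrt p)\,d(u)$. So $d(u)^2=o_P(p)$ uniformly on $\mathcal W$.

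For $v=L(u_*-u)$ we have $Qv=Q(z-Lu)-Qb$. By (8), $\|(P-Q)v\|^2\le4\bar a\lambda_1/\alpha=o(p)$. Thus $\|v\|^2=o_P(p)$ uniformly on $\mathcal W$. For every $x>0$, (4) gives
$$F(v)\le\frac{\#\{j:0<|b_j|\le2x\}}p+\frac{\|v\|^2}{px^2}+\frac4{T^2x^2}.$$
Let $p\to\infty$ and then $x\downarrow0$.

*Case (b).* Condition on $\hat\sigma$. For every fixed $v$, (4) gives
$$\mathbb EF(v)\le\frac4T+\sup_{x\in\mathbb R}\Pi\big(\{t\ne0:|t-x|\le2\sigma\sqrt{C_0/T}\}\big).$$
The right side tends to zero because $\Pi$ has no nonzero atom. Hoeffding's inequality gives $\mathbb P(F(v)>\mathbb EF(v)+x)\le e^{-2px^2}$.

All vectors $L(u_*-u)$ under consideration lie in a fixed $k$-dimensional ball of radius $2\sqrt{\bar ap/\alpha}$. This ball has a net of mesh $\sqrt p/(\ell T)$ and size $e^{o(p)}$. The function $F$ is $T/\sqrt p$-Lipschitz. A union bound shows that the supremum of $F$ over the ball is $o_P(1)$.

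This proves (3) in both cases.

**Power.** Let $\delta$ attain $\mathrm{Pow}^*(\sigma')$ to within $1/p$. By sufficiency, we may take it to be a randomized function of the least-squares estimator.

With probability tending to one, $\sigma^2+\varepsilon^2\hat\sigma^2\le\sigma'^2$. Given such a $\hat\sigma$, (5) shows that $\delta$ can be simulated from $\tilde\beta$ by adding Gaussian noise. Lemma 6 applies conditionally, and uniformly in $\hat\sigma$. Lemma 7 then gives $\mathrm{Pow}(R;\sigma)\ge\mathrm{Pow}^*(\sigma')-o(1)$.

Finally, $\mathrm{Pow}(R;\sigma)\le\mathrm{Pow}^*(\sigma)\le1$, and a change of variables gives
$$\int_{\sigma_1}^{\sigma_2}\big[\mathrm{Pow}^*(\sigma)-\mathrm{Pow}^*((1+\eta)\sigma)\big]\frac{d\sigma}\sigma\le\log(1+\eta).$$
Dominated convergence, followed by $\eta\downarrow0$, proves the integral statement. The statement at continuity points follows by letting $\sigma'\downarrow\sigma$. ∎

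## 6. Proof of Theorem 2

Reserve $m=\lceil n/\ell\rceil$ observations, and compute the list of Lemma 6 from the others. Take $T=\ell$ and $B=e^{T^2/2}$.

Write $x_i=p^{-1/2}\Sigma^{1/2}g_i$, with $g_i\sim N(0,I_p)$. Put
$$W=\mathrm{diag}(\Sigma^{-1})^{-1/2}\,\Sigma^{-1/2}.$$
Then $\|W\|\le C_0$. Each $(Wg_i)_j$ is standard normal and is independent of the covariates $x_{i,-j}$.

Let $s_i=1$ if $y_i\ge0$, and $s_i=-1$ otherwise. Summing over the reserved observations, define
$$V=m^{-1/2}\sum_is_iWg_i,\qquad\theta=\mathbb E[s_iWg_i].$$
Fix an arbitrary conditional law of the response. Three facts hold regardless of that law.

- If $j$ is null, conditioning on $x_{i,-j}$ shows that $\theta_j=0$.
- We have $\|\mathbb E[s_ig_i]\|\le1$. Hence $|\theta_j|\le1$ and $\|\theta\|\le\|W\|$.
- The law of $s_ig_i$ is at most twice the standard Gaussian measure, because $s_ig_i\in\{g_i,-g_i\}$.

**Bias.** The variable $s_i(Wg_i)_j$ has mean $\theta_j$, and its absolute value has the law of $|N(0,1)|$. Let $\varphi_j$ be its characteristic function. The third absolute moments of this variable and of $N(\theta_j,1)$ are at most $2$ and $6$. Taylor expansion therefore gives
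$$|\varphi_j(a)-e^{\mathrm ia\theta_j-a^2/2}|\le a^2\theta_j^2/2+2|a|^3 .$$
Apply this at $a=t/\sqrt m$, and use $|x^m-x'^m|\le m|x-x'|$ on the unit disc. Integrating in the definition of $h_1$ yields
$$|\mathbb Eh_1(V_j)-K(\sqrt m\,\theta_j)|\le B\big(T^2\theta_j^2/2+2T^3/\sqrt m\big).$$
Let $M_A=|A|^{-1}\sum_{j\in A}h_1(V_j)$. Its mean is within
$$r_A=B\Big(\frac{T^2\|W\|^2}{2|A|}+\frac{2T^3}{\sqrt m}\Big)$$
of $|A|^{-1}\sum_{j\in A}K(\sqrt m\,\theta_j)$. The latter quantity is at least $\mathrm{FDP}(A)$.

**Concentration.** Let $\phi$ be $1$-Lipschitz. Let $Y,Y'$ be independent copies of $s_ig_i$, and let $g,g'$ be independent standard Gaussian vectors. Symmetrization and the third fact above give
$$\mathbb Ee^{\lambda(\phi(Y)-\mathbb E\phi(Y))}\le\mathbb E\cosh\big(\lambda(\phi(Y)-\phi(Y'))\big)\le1+4\,\mathbb E\big[\cosh\big(\lambda(\phi(g)-\phi(g'))\big)-1\big].$$
By Gaussian concentration, this is at most $1+4(e^{\lambda^2}-1)\le e^{4\lambda^2}$.

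The statistic $M_A$ is $TB\|W\|/\sqrt{m|A|}$-Lipschitz in each of the $m$ independent vectors $s_ig_i$. Apply the last bound to each increment of its Doob martingale. This gives
$$\mathbb P\big(\pm(M_A-\mathbb EM_A)>x\big)\le\exp\Big(-\frac{x^2|A|}{16T^2B^2\|W\|^2}\Big). \tag{11}$$

Define $R$ by (2), with the certificate
$$U(A)=M_A+r_A+4TB\|W\|\sqrt{\log(N/\alpha)/|A|}$$
clipped to $[0,1]$. The list is independent of the reserved observations. So (11) gives $\mathbb P(\mathcal V)\ge1-\alpha$, and $R$ controls the FDR under every response law.

**Power.** In the linear model, condition on $\beta$. By (11) and the bound on $N$, uniformly over list members with $|A|\ge\eta p$,
$$U(A)\le\mathrm{FDP}(A)+\frac1{\eta p}\sum_{j\in S}K(\sqrt m\,\theta_j)+o_P(1).$$
Joint Gaussianity gives
$$\theta_j=\sqrt{\frac2\pi}\ \frac{\beta_j}{\sqrt{p\,(\Sigma^{-1})_{jj}\,(\sigma^2+\beta^\top\Sigma\beta/p)}}.$$
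By the law of large numbers, there is $c>0$ such that, with probability $1-o(1)$, we have $T\sqrt m\,|\theta_j|\ge c\sqrt\ell\,|\beta_j|$ for all $j$. By (4) and dominated convergence,
$$\frac1p\sum_{j\in S}K(\sqrt m\,\theta_j)=o_P(1).$$
Thus (3) holds, and Lemmas 6 and 7 complete the proof. ∎

## 7. Proof of Theorem 3

Write $s=p^{1-\vartheta}$.

**(i) Lower bound.** Let $v$ attain $\kappa_{q_+}$, and put $J=\{j:|v_j|\ge1\}$. Take $\mu_j=\tau v_j$ on $J$ and $\mu_j=\tau$ elsewhere. Choose $\eta>0$ so that
$$q_1:=\frac{q_+-2\eta}{1+\eta}>q.$$
With probability tending to one, $|S|\ge s/2$ and $|S\cap J|\ge(q_+-\eta)|S|$. Fix such an $S$.

Let $\beta'=\beta-\tau v$. Every index in $S\cap J$ is null for $\beta'$. If $|R\triangle S|\le\eta|S|$, the FDP of $R$ relative to $\beta'$ is therefore at least $q_1$. Validity at $\beta'$ implies
$$\mathbb P_{\beta'}(|R\triangle S|>\eta|S|)\ge1-q/q_1.$$
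Since $\|X(\beta-\beta')\|=\tau\kappa_{q_+}$, the Neyman–Pearson lemma gives
$$\mathbb P_\beta(|R\triangle S|>\eta|S|)\ge\Phi\big(\Phi^{-1}(1-q/q_1)-\tau\kappa_{q_+}\big).$$
Multiply by $\eta s/2$ and average over $S$.

**(ii) The conversion.** Use Section 4 with
$$k=\lfloor(\log p)^{1/4}\rfloor,\quad T=\ell/\sqrt{\log p},\quad N=1,\quad\mathcal W=\mathcal I\times\{u:\|u\|^2\le\bar ak/\alpha\}.$$
By Markov's inequality, $\mathcal W$ has coverage at least $1-2\alpha$.

By sufficiency, regard $\delta$ as a randomized function of the least-squares estimator. Put $c_p=(1+2\varepsilon^2)^{-1/2}$. Add independent $N(0,\varepsilon^2(2-\hat\sigma^2)_+G^{-1})$ noise to $\tilde\beta$, multiply by $c_p$, and apply $\delta$. Call the result $A$.

Output $R=A$ if $U(A)\le q-5\alpha$, and $R=\emptyset$ otherwise. This rule is valid by Lemma 8(ii). When $\sigma=1$, (5) gives
$$\mathbb E\big[|A\triangle S|\,1\{\hat\sigma^2\le2\}\big]\le\mathrm{Ham}(\delta,c_p\mu). \tag{12}$$

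Let $\kappa=\min(\kappa_{q_-},M)$, and fix $0<\eta<(q-q_-)/3$. Define
$$E_1=\{|A\triangle S|\le s/\ell^5\},\qquad E_2=\{\|w\|<(1-\eta)\tau\kappa\}.$$
We show that $R=A$ on the intersection of $E_1\cap E_2$ with an overwhelming event. All bounds below are uniform in $\mu$.

*The fluctuation of the certificate.* Overwhelmingly, $|S|=(1+o(1))s$. For each $i$, the sum $\sum_{j\in S}D_{ij}^2$ has independent terms in $[0,1]$. Its mean is
$$p^{-\vartheta}(D^2)_{ii}\le p^{-\vartheta}\lambda_{k+1}\le s/k.$$
By Chernoff's inequality, all these sums are overwhelmingly at most $2s/k$. Then $\|D_{SS}\|\le\|D_{SS}\|_F\le2s/\sqrt k$.

Since $D$ is positive semidefinite with diagonal at most one, on $E_1$ we have
$$\|D_{AA}\|\le\|D_{SS}\|+|A\setminus S|=O(s/\ell^5).$$
Here $B\to1$ and $\bar v=O(\ell^2)$. Therefore $\Delta_A^2=O(1/(\ell\log p))$. Also $TB\sqrt{\bar ak/\alpha}\to0$. Parts (i), (iii) and (iv) of Lemma 8 now show that, on $E_1$ intersected with an overwhelming event,
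$$U(A)\le m_A(0)+\eta+o(1).$$

*The mean of the certificate.* Put $v_j=\sqrt{\omega_j}\,(Lw)_j$. Then
$$\|Xv\|^2=w^\top L^\top C^{-1}Lw=\|w\|^2,\qquad b_j+(Lu_*)_j=\frac{\beta_j+v_j}{\hat\sigma\sqrt{\omega_j}}.$$
Let $J=\{j:|v_j|\ge(1-\eta)\tau\}$. On $E_2$, the definition of $\kappa_{q_-}$ forces $|J|<q_-p$. Since $S$ is independent of $w$, Chernoff's inequality gives $|S\cap J|\le(q_-+\eta)s$ on $E_2$ intersected with an overwhelming event.

For $j\in S\setminus J$ we have $|\beta_j+v_j|\ge\eta\tau$. Also $T\tau=\sqrt{2r}\,\ell\to\infty$. By (4),
$$m_A(0)\le\frac{|A\setminus S|+|S\cap J|}{|A|}+\frac{4\hat\sigma^2C_0}{(\eta T\tau)^2}\le q_-+\eta+o(1).$$
Hence $U(A)\le q-5\alpha$ for large $p$, as claimed.

*The risk.* We always have $|R\triangle S|\le|A\triangle S|+|S|$. On $E_1^c\cap\{|S|\le2s\}$ we have $|S|\le2\ell^5|A\triangle S|$. Together with (12), this gives, for every $c$,
$$\mathrm{Ham}(R,\mu)\le(1+2\ell^5)\,\mathrm{Ham}(\delta,c_p\mu)+2s\,\mathbb P(E_2^c)+O(p^{-c}).$$
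Gaussian concentration yields
$$\mathbb P(E_2^c)\le\exp\big(-\tfrac12((1-\eta)\tau\kappa-\sqrt k)_+^2\big)=p^{-(1-\eta)^2r\kappa^2+o(1)}.$$
The rule does not depend on $\eta$, so we may let $\eta\downarrow0$. This proves (ii).

**(iii)** The lower bound follows from $H_q\ge H$ and part (i), with $q_+\downarrow q$.

For the upper bound, fix $r'<r$. Apply (ii) to a rule whose worst-case risk at $r'$ is at most $H(r')+e^{-p}$. For large $p$ we have $|c_p\mu_j|\ge\sqrt{2r'\log p}$. Now let $r'\uparrow r$, $q_-\uparrow q$ and $M\to\infty$. ∎

## 8. Proof of Proposition 4

For this design,
$$\|Xv\|^2=\min_{c\in\mathbb R}\{\|v-c\mathbf 1\|^2+c^2/\gamma\}.$$
In particular $\|X\mathbf 1\|^2\le1/\gamma$. If at least $tp$ entries satisfy $|v_j|\ge1$, then
$$\|Xv\|^2\ge\min_c\{tp(1-|c|)_+^2+c^2/\gamma\}=\frac1{\gamma+1/(tp)}.$$
So $\kappa_t^2\to1/\gamma$ for every $t$. We may also write $\hat\beta_j=\beta_j+\sigma(e_j+\sqrt\gamma\,e_0)$, with $e_0,\dots,e_p$ independent standard normal variables.

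(i) The nulls of $\beta'=\beta-\tau_0\mathbf 1$ are exactly the non-nulls of $\beta$. Therefore
$$\mathrm{FDP}_\beta(R)+\mathrm{FDP}_{\beta'}(R)=1\{R\ne\emptyset\}.$$
By Pinsker's inequality, the two laws of $y$ are at total variation distance at most $\tau_0/(2\sigma\sqrt\gamma)$. Validity at both parameters gives
$$\mathbb P_\beta(R\ne\emptyset)\le2q+\frac{\tau_0}{2\sigma\sqrt\gamma},$$
which bounds the power.

The oracle can estimate $\sigma\sqrt\gamma\,e_0$ consistently by $p^{-1}\sum_j\hat\beta_j-\mathbb E\beta_1$. It can subtract this estimate and threshold at $\tau_0/2$. Its power then tends to $\Phi(\tau_0/(2\sigma))$, and its limiting FDR is below $q$ when $\tau_0/\sigma$ is large.

(ii) For orthogonal designs and $r>\vartheta$, the optimal Hamming exponent is $1-(\vartheta+r)^2/(4r)$, and thresholding attains it [9, 13]. Revealing $e_0$ shows that no smaller exponent is possible here.

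The median of the $\hat\beta_j$ is overwhelmingly within $1$ of $\sqrt\gamma\,e_0$. Subtracting it before thresholding changes each error probability by at most a factor $p^{o(1)}$. So the orthogonal exponent is attained.

Theorem 3(ii) now gives the upper bound for valid rules. The proof of Theorem 3(i), with $v=\mathbf 1$, gives the matching lower bound for $\mu=\tau\mathbf 1$. Finally, $\gamma(1-\vartheta)>(1+\sqrt{1-\vartheta})^2$ holds for some $\vartheta\in(0,1)$ exactly when $\gamma>4$. ∎
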